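\documentclass{amsproc}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\cO{{\mathcal{O}}}

\begin{document}

\title[Nef diagonals: a short proof]{A short proof of the Suzuki--Watanabe theorem on nef diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14C17, 14C25, 14J45, 14M10.}
\keywords{Nef diagonal, Complete intersection, Del Pezzo variety}

\begin{abstract}
We give a short proof of the theorem of Suzuki and Watanabe on complete intersections and smooth del Pezzo varieties with nef diagonal. The main tool is a bound for the Euler characteristic obtained by projecting a variety from one of its own points.
\end{abstract}

\maketitle

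\section{Introduction}

The normal bundle of the diagonal $\Delta_X\subset X\times X$ of a smooth projective variety is the tangent bundle $T_X$. Nefness of the cycle $\Delta_X$ is therefore a numerical counterpart of nefness of $T_X$. B.~Lehmann and J.~C.~Ottem \cite{LO} investigated this condition, and showed that it fails for K3 surfaces and for hypersurfaces of degree at least three and dimension at least two. T.~Suzuki and K.~Watanabe then obtained the following result \cite[Theorem~1.1]{SW}, of which we give a simpler proof.

\begin{theorem}[Theorem~\ref{thm:ci}, Theorem~\ref{thm:dP}]\label{MT}
For a smooth complex projective variety $X$ with nef diagonal, the following statements hold up to isomorphism.
\begin{enumerate}
\item When $X$ is a complete intersection, it is a projective space, a quadric, or a complete intersection of two quadrics of odd dimension.
\item When $X$ is a del Pezzo variety, it belongs to the following list:
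\begin{enumerate}
\item complete intersections of two quadrics of odd dimension,
\item $G(2,\C^5)$,
\item threefold linear sections of $G(2,\C^5)$ in its Pl\"ucker embedding,
\item $\P^1\times\P^1\times\P^1$,
\item $\P^2\times\P^2$,
\item $\P(T_{\P^2})$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The proof in \cite{SW} rests on a bound from \cite[Section~4]{LO}: a finite cover $X\to\P^n$ of degree $d$ with nef diagonal has Euler characteristic $0\leq\chi(X)\leq(n+1)d$. A series of inductions shows that most complete intersections violate it, and the varieties that escape are treated one at a time. Surfaces of type $(2,2,2)$ are excluded by the theorem on K3 surfaces, which is proved in \cite{LO} using the work of A.~Bayer and E.~Macr\`{\i} on Hilbert schemes. Intersections of two quadrics are handled by results of M.~Reid \cite{R}, the quintic del Pezzo fourfold by a known intersection number, and the quintic fivefold by C.~Pech's Pieri formula for odd symplectic Grassmannians \cite{Pe}.

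We keep from \cite{LO,SW} the plan of testing the diagonal against Euler characteristics and products of subvarieties. Three steps shorten it.

First, we put the center of projection on $X$. This makes the upper bound strict (Proposition~\ref{prop:bound}), so the cubic surface and the surfaces of type $(2,2,2)$ are no longer exceptions, and nothing about K3 surfaces is needed. Second, we factor the generating function of $\chi(X)$. Two identities between power series then replace all the inductions (Proposition~\ref{prop:ci}). Third, even-dimensional intersections of two quadrics and the quintic fourfold and fivefold fail for a common reason: they contain linear spaces of complementary dimensions meeting in a line (Lemma~\ref{lem:line}). These spaces are found by linear algebra, without Schubert calculus.

Beyond textbook facts, we use only the diagonal form of a smooth intersection of two quadrics and, as in \cite{SW}, the classification of del Pezzo varieties. No result of \cite{LO} or \cite{SW} is assumed. Theorem~\ref{MT} does not assert that odd-dimensional intersections of two quadrics have nef diagonal, and we do not address that question.

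\section{Preliminaries}

The ground field is $\C$, and $X$ always denotes a smooth projective variety of dimension $n\geq1$. We identify a zero-cycle with its degree and put $\chi(X):=c_n(T_X)$.

\subsection{Cycles and Chern classes}

The diagonal is {\it nef} if $\Delta_X\cdot Z\geq0$ for every $n$-dimensional subvariety $Z\subset X\times X$. By \cite[Section~8.1]{Ful},
\begin{equation}\label{eq:diag}
\Delta_X^2=\chi(X)\quad\text{and}\quad\Delta_X\cdot(A\times B)=A\cdot B
\end{equation}
for subvarieties $A,B\subset X$ of complementary dimensions. We need one case each of the Porteous formula and the excess intersection formula.

\begin{proposition}[{\cite[Theorem~14.4, Proposition~6.1(a)]{Ful}}]\label{prop:Ful}
The following formulas hold.
\begin{enumerate}
\item Let $H_1,H_2$ be divisors on a smooth variety, and let $D$ be the scheme where a map $\cO(-H_1)\oplus\cO(-H_2)\to\cO^{\oplus(n+1)}$ has rank at most one. If $D$ has codimension $n$, then $[D]=\sum_{i=0}^nH_1^iH_2^{n-i}$.
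\item If the scheme-theoretic intersection of smooth subvarieties $A,B\subset X$ of complementary dimensions is a smooth curve $\ell$, then
$$A\cdot B=\deg N_{A/X}|_\ell-\deg N_{\ell/B}.$$
\end{enumerate}
\end{proposition}

For ordinary complete intersections, the next formula goes back to F.~Hirzebruch (see \cite[Section~22]{Hir}).

\begin{lemma}\label{lem:series}
Let $H$ be an ample divisor on $X$, and suppose that
$c(T_X)=\prod_{j=0}^{n+r}(1+a_jH)\big/\prod_{i=1}^r(1+d_iH)$ for some integers $a_j,d_i$. Then the number $e:=(-1)^n\chi(X)/H^n$ is the coefficient of $u^n$ in
$$
F(u):=\frac{\prod_{j}\bigl(1-(a_j-1)u\bigr)}{(1+u)^2\prod_{i}\bigl(1-(d_i-1)u\bigr)}.
$$
\end{lemma}

\begin{proof}
We have
$$
\frac{\chi(X)}{H^n}=\operatorname*{Res}_{t=0}\ \frac{\prod_j(1+a_jt)}{\prod_i(1+d_it)}\,\frac{dt}{t^{n+1}}.
$$
Substitute $t=-u/(1+u)$. Then
$$
1+at=\frac{1-(a-1)u}{1+u}\quad\text{and}\quad\frac{dt}{t^{n+1}}=(-1)^n(1+u)^{n-1}\frac{du}{u^{n+1}},
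$$
so the form becomes $(-1)^nF(u)\,du/u^{n+1}$.
\end{proof}

\subsection{Two obstructions to a nef diagonal}

Part (1) below is due to Lehmann and Ottem \cite[Section~4]{LO}. We recast their argument so that it allows a base point, which gives (2).

\begin{proposition}\label{prop:bound}
Suppose that $\Delta_X$ is nef.
\begin{enumerate}
\item If $H$ is ample and globally generated, then $0\leq\chi(X)\leq(n+1)H^n$.
\item If $X\subset\P^N$ is not a linear subspace and $H$ is the hyperplane class, then $\chi(X)<(n+1)H^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
The lower bound is immediate from (\ref{eq:diag}). Given sections $s_0,\dots,s_n$ of $\cO_X(H)$, define $D\subset X\times X$ by
$$
\operatorname{rank}\begin{pmatrix}s_0(x)&\cdots&s_n(x)\\ s_0(y)&\cdots&s_n(y)\end{pmatrix}\leq1.
$$
Let $Z$ be the common zero set of the sections and $f:X\setminus Z\to\P^n$ the morphism they define. As a set,
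$$
D=(Z\times X)\cup(X\times Z)\cup\{(x,y)\mid f(x)=f(y)\}\supset\Delta_X.
$$
If $\dim D=n$, then Proposition~\ref{prop:Ful}(1), applied to the two pullbacks of $H$, gives $\Delta_X\cdot[D]=(n+1)H^n$.

(1) For general sections, $Z$ is empty and $f$ is finite, so $\dim D=n$. The cycle $[D]-\Delta_X$ is effective. Intersecting it with $\Delta_X$ gives $(n+1)H^n-\chi(X)\geq0$.

(2) Project $X$ from a point $p\in X$. Every fiber lies in a line through $p$. The general fiber is finite: otherwise $X$ would be a union of lines through $p$, hence equal to its embedded tangent space at $p$. So the closure $Y\subset\P^{N-1}$ of the image has dimension $n$. Composing with a finite linear projection $Y\to\P^n$, we obtain sections for which $Z=\{p\}$, all fibers of $f$ have dimension at most one, and the general fiber is finite. The points $x$ with $\dim f^{-1}(f(x))=1$ thus form a set of dimension at most $n-1$, and again $\dim D=n$. This time $[D]-\Delta_X-[\{p\}\times X]$ is effective. Intersecting it with $\Delta_X$ gives $(n+1)H^n-\chi(X)-1\geq0$.
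\end{proof}

For intersections of two quadrics, the next computation is contained in \cite[Lemma~3.10]{R}.

\begin{lemma}\label{lem:line}
Let $X\subset\P^N$ satisfy $-K_X=(n-1)H$, where $H$ is the hyperplane class. If two linear spaces $A,B\subset X$ with $\dim A+\dim B=n$ meet exactly in a line, then $A\cdot B=-1$. In particular, $\Delta_X$ is not nef.
\end{lemma}

\begin{proof}
An intersection of linear spaces is reduced. By Proposition~\ref{prop:Ful}(2),
$$
A\cdot B=\bigl((n-1)-(\dim A+1)\bigr)-(\dim B-1)=-1.
$$
The last assertion follows from (\ref{eq:diag}).
\end{proof}

\section{Complete intersections}

Throughout this section, $X\subset\P^{n+r}$ is a smooth complete intersection of type $(d_1,\dots,d_r)$ with all $d_i\geq2$, and $H$ is the hyperplane class.

\begin{proposition}\label{prop:ci}
Let $n\geq2$, and suppose that some $d_i\geq3$ or that $r\geq3$. Then $\chi(X)<0$ for odd $n$, and $\chi(X)\geq(n+1)H^n$ for even $n$.
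\end{proposition}

\begin{proof}
Lemma~\ref{lem:series} applies with all $a_j=1$, so
$$F(u)=\frac{1}{(1+u)^2}\prod_{i=1}^r\frac{1}{1-(d_i-1)u}.$$
This is the product of one of the two series
$$
\frac{1}{(1+u)^2(1-2u)}=\frac{1}{1-3u^2-2u^3},\qquad
\frac{1}{(1+u)^2(1-u)^3}=\frac{1+u}{(1-u^2)^3}
$$
with a series having constant term $1$ and non-negative coefficients. Indeed, if all $d_i=2$, we take the second series. If some $d_i\geq3$, we take the first and use
$$
\frac{1-2u}{1-(d_i-1)u}=1+\frac{(d_i-3)u}{1-(d_i-1)u}.
$$
Hence $e$ is at least the coefficient of $u^n$ in one of the two series. Both coefficients are positive, as $n\geq2$. For $n=2m$, the first is at least $3^m\geq2m+1$, and the second is $\binom{m+2}{2}=2m+1+\binom m2$. So $e>0$, and $e\geq n+1$ for even $n$.
\end{proof}

\begin{theorem}\label{thm:ci}
A smooth complete intersection with nef diagonal is isomorphic to a projective space, a quadric, or a complete intersection of two quadrics of odd dimension.
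\end{theorem}

\begin{proof}
If $n=1$, then $\chi(X)\geq0$ shows that $X$ is $\P^1$ or an elliptic curve, and an elliptic curve embeds in $\P^3$ as an intersection of two quadrics. If $n\geq2$, then Propositions~\ref{prop:bound} and~\ref{prop:ci} force $r\leq2$ and $d_i=2$ for all $i$. It remains to exclude type $(2,2)$ in even dimension. In that case $-K_X=(n-1)H$, and we conclude by Lemma~\ref{lem:line} and Lemma~\ref{lem:22} below.
\end{proof}

The following fact is part of Reid's description of the linear spaces on such a variety \cite[Chapter~3]{R}. We check it using their classical parametrization by polynomials.

\begin{lemma}\label{lem:22}
If $X$ has type $(2,2)$ and dimension $n=2m\geq2$, then it contains two $m$-planes meeting exactly in a line.
\end{lemma}

\begin{proof}
In suitable coordinates $X$ is given by $\sum x_i^2=\sum\lambda_ix_i^2=0$, with $\lambda_0,\dots,\lambda_{2m+2}$ distinct (\cite[Proposition~2.1]{R}; see also \cite[Section~2]{AC}). Put $\gamma_i:=\prod_{j\neq i}(\lambda_i-\lambda_j)^{-1}$, and rescale the coordinates so that the equations read
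$$\sum\gamma_ix_i^2=\sum\gamma_i\lambda_ix_i^2=0.$$
Every polynomial $g(t)$ of degree at most $2m+1$ satisfies $\sum\gamma_ig(\lambda_i)=0$, since this sum is the coefficient of $t^{2m+2}$ in the Lagrange interpolation formula for $g$. Taking $g=q^2$ and $g=tq^2$, we see that the vectors $(q(\lambda_i))_i$ with $\deg q\leq m$ define an $m$-plane $A\subset X$.

Let $B\subset X$ be the image of $A$ under a change of sign of $m-1$ coordinates. A polynomial of degree at most $m$ is determined by its values at the other $m+4$ points $\lambda_i$. So $A\cap B$ corresponds to those $q$ which vanish at the $m-1$ chosen points, and these form a vector space of dimension two.
\end{proof}

\section{Del Pezzo varieties}

As in \cite{SW}, a {\it smooth del Pezzo variety} is a smooth Fano variety of dimension $n\geq3$ and index $n-1$. We write $-K_X=(n-1)H$ and call $H^n$ the {\it degree}. These varieties were classified by T.~Fujita and V.~A.~Iskovskikh.

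\begin{theorem}[{\cite[Theorem~8.11]{Fuj}; see also \cite[Theorem~1.2]{KP}}]\label{thm:class}
The degree of a smooth del Pezzo variety $X$ is at most seven. In degrees $1,\dots,7$ respectively, $X$ is:
\begin{enumerate}
\item a sextic hypersurface in $\P(3,2,1^n)$ missing the singular points of that space;
\item a quartic hypersurface in $\P(2,1^{n+1})$ missing the singular point of that space;
\item a cubic hypersurface;
\item a complete intersection of two quadrics;
\item a section of $G(2,\C^5)\subset\P^9$ by $6-n$ hyperplanes, where $3\leq n\leq6$;
\item $\P^1\times\P^1\times\P^1$, $\P^2\times\P^2$ or $\P(T_{\P^2})$;
\item $\P^3$ blown up at one point.
\end{enumerate}
In the first five cases, $H$ is the class of $\cO_X(1)$.
\end{theorem}

\begin{theorem}\label{thm:dP}
Every smooth del Pezzo variety with nef diagonal appears in the list of Theorem~\ref{MT}(2).
\end{theorem}

\subsection{Degrees one and two}

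\begin{proposition}\label{prop:12}
No smooth del Pezzo variety of degree one or two has nef diagonal.
\end{proposition}

\begin{proof}
The variety $X$ lies in the smooth locus of the weighted projective space $\P$. On that locus there is the Euler sequence $0\to\cO\to\bigoplus\cO(a_j)\to T_\P\to0$, where the $a_j$ are the weights. By the normal bundle sequence, Lemma~\ref{lem:series} applies with $r=1$ and $d_1=6$ or $4$. We estimate $e$ by expanding a geometric series and keeping a single term.

In degree two,
$$
F(u)=\frac{1-u}{(1+u)^2(1-3u)}=1+\frac{5u^2+3u^3}{1-(u+5u^2+3u^3)}.
$$
The term $5u^2\cdot u^{n-2}$ gives $e>0$. For $n=2m$, the term $(5u^2)^m$ gives $e\geq5^m>n+1$. Thus $\chi(X)<0$ or $\chi(X)>(n+1)H^n$. The coordinates of weight one have no common zero on $X$, so $H$ is globally generated.

In degree one,
$$
F(u)=\frac{(1-u)(1-2u)}{(1+u)^2(1-5u)}=1+\frac{11u^2+5u^3}{1-(3u+9u^2+5u^3)}.
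$$
The term $11u^2(3u)^{n-2}$ gives $e\geq11\cdot3^{n-2}>(n+1)2^n$: the ratio of the last two numbers is $33/32$ for $n=3$ and increases with $n$. Thus $\chi(X)<0$ or $\chi(X)>(n+1)(2H)^n$. The coordinates of weights one and two have no common zero on $X$, so $2H$ is globally generated.

In both cases Proposition~\ref{prop:bound}(1) shows that $\Delta_X$ is not nef.
\end{proof}

\subsection{Degree five}

The linear spaces used here are the familiar Schubert varieties that also appear in \cite[Sections~5.2 and~6.3]{SW}.

\begin{proposition}\label{prop:5}
No smooth del Pezzo variety of degree five and dimension $n=4$ or $5$ has nef diagonal.
\end{proposition}

\begin{proof}
The points of $X$ are the $2$-dimensional subspaces $L\subset\C^5$ isotropic for two alternating forms $\omega,\omega'$, where we take $\omega'=0$ if $n=5$. As $5$ is odd, $\omega$ has a kernel vector $v\neq0$. The kernel of the linear form $\omega'(v,\cdot)$ contains $v$ and has dimension at least $n$. Choose in it an $n$-dimensional subspace $U$ containing $v$. Both forms descend to $U/\C v$.

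The $2$-dimensional subspaces of a fixed $3$-dimensional subspace of $U/\C v$ form a projective plane, on which isotropy for each form is one linear condition. Hence one of them is isotropic for both forms. Let $W\subset U$ be its $3$-dimensional preimage. Then
$$
A:=\{L\mid v\in L\subset U\}\cong\P^{n-2}\quad\text{and}\quad B:=\{L\mid L\subset W\}\cong\P^2
$$
are linear spaces in $X$, and $A\cap B$ is the line $\{L\mid v\in L\subset W\}$. Now apply Lemma~\ref{lem:line}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dP}]
We go through Theorem~\ref{thm:class}. Proposition~\ref{prop:12} excludes degrees one and two. In degrees three and four, Theorem~\ref{thm:ci} gives (a), since projective spaces and quadrics have index greater than $n-1$. In degree five, Proposition~\ref{prop:5} leaves (b) and (c). Degree six consists of (d), (e) and (f). In degree seven, the exceptional plane $E$ and a line $\ell\subset E$ satisfy $\Delta_X\cdot(E\times\ell)=E\cdot\ell=-1$, so the diagonal is not nef.
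\end{proof}

\begin{thebibliography}{9}

\bibitem{AC}
C.~Araujo and C.~Casagrande, \emph{On the Fano variety of linear spaces contained in two odd-dimensional quadrics}, Geom. Topol. \textbf{21} (2017); arXiv:1602.02372.

\bibitem{Fuj}
T.~Fujita, \emph{Classification theories of polarized varieties}, London Math. Soc. Lecture Note Ser., vol.~155, Cambridge University Press, 1990.

\bibitem{Ful}
W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{Hir}
F.~Hirzebruch, \emph{Topological methods in algebraic geometry}, third edition, Springer, 1966.

\bibitem{KP}
A.~Kuznetsov and Yu.~Prokhorov, \emph{On higher-dimensional del Pezzo varieties}, Izv. Ross. Akad. Nauk Ser. Mat. \textbf{87} (2023), no.~3, 75--148; arXiv:2206.01549.

\bibitem{LO}
B.~Lehmann and J.~C.~Ottem, \emph{Positivity of the diagonal}, Adv. Math. \textbf{335} (2018), 664--695; arXiv:1707.08659.

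\bibitem{Pe}
C.~Pech, \emph{Quantum cohomology of the odd symplectic Grassmannian of lines}, J. Algebra \textbf{375} (2013), 188--215.

\bibitem{R}
M.~Reid, \emph{The complete intersection of two or more quadrics}, Ph.D. thesis, University of Cambridge, 1972.

\bibitem{SW}
T.~Suzuki and K.~Watanabe, \emph{Varieties with nef diagonal}, arXiv:1803.08216.

\end{thebibliography}

\end{document}
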